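\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\Dt}{(\partial_t+v\cdot\nabla_x)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Weighted $L^\infty$ stability for Boltzmann mixtures]{A short proof of weighted $L^\infty$ stability for the multi-species Boltzmann equation}
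\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the global Maxwellian of a gas mixture with arbitrary masses is exponentially stable in $L^\infty_{x,v}(\bv w)$ on the torus, for cutoff hard or Maxwellian potentials and for polynomial or stretched exponential weights. This theorem is due to Briant, with a threshold on the polynomial degree that depends on the masses and the kernels. Our argument works for every degree $k>5$. It rests on one explicit barrier function, and the only stability result it quotes is the decay of the linearized flow in Gaussian weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $N$ species of non-reacting monatomic particles, with masses $m_1,\dots,m_N$, on the torus $\T^3$ of unit volume. Their densities $\bv F=(F_1,\dots,F_N)$ are functions of $(t,x,v)\in\R^+\times\T^3\times\R^3$ and solve
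\begin{equation}\label{BE}
\Dt\bv F=\bv Q(\bv F,\bv F),\qquad \bv F(0)=\bv F_0 .
\end{equation}
Here $Q_i(\bv f,\bv g)=\sum_jQ_{ij}(f_i,g_j)$, where
$$Q_{ij}(f,g)(v)=\int_{\R^3\times\Sp}B_{ij}(\abs{v-v_*},\cos\theta)\big[f(v')g(v'_*)-f(v)g(v_*)\big]\,d\sigma dv_*$$
and, with $u=v-v_*$,
\begin{equation}\label{rule}
v'=v+\frac{m_j(\abs u\sigma-u)}{m_i+m_j},\qquad v'_*=v-\frac{m_ju+m_i\abs u\sigma}{m_i+m_j},\qquad\cos\theta=\frac{u\cdot\sigma}{\abs u}.
\end{equation}
A collision preserves the momentum $m_iv+m_jv_*$, the energy $m_i\abs v^2+m_j\abs{v_*}^2$ and the relative speed $\abs{v-v_*}$.

\subsection{The equilibrium and its perturbations}

Let $\mathcal I$ be the space of collision invariants. It is spanned by the canonical basis of $\R^N$, the three components of $(m_iv)_i$, and $(m_i\abs v^2)_i$. After normalizing the mean velocity and the temperature, the global equilibrium with number densities $c_i>0$ is
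$$\mu_i(v)=c_i\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i\abs v^2/2}.$$
The perturbation $\bv f=\bv F-\bmu$ solves
\begin{equation}\label{PBE}
\Dt\bv f=\bv L\bv f+\bv Q(\bv f,\bv f),\qquad \bv L\bv f=\bv Q(\bv f,\bmu)+\bv Q(\bmu,\bv f).
\end{equation}
The mixture $\bv F$ has the same individual masses, total momentum and total energy as $\bmu$ exactly when
\begin{equation}\label{cons}
\forall\,\bpsi\in\mathcal I,\qquad\sum_{i=1}^N\int_{\T^3\times\R^3}\psi_if_i\,dxdv=0 .
\end{equation}

For a single hard-sphere gas, Gualdani, Mischler and Mouhot \cite{GMM} extended the stability theory from Gaussian weights to polynomial ones, down to degree $k>5$ in $L^\infty_{x,v}$. For mixtures, Briant and Daus \cite{BD} proved the decay of the linearized flow in Gaussian weights, and built nonlinear solutions in polynomially weighted $L^1_vL^\infty_x$. Briant \cite{Br} then obtained the $L^\infty_{x,v}$ theorem that we reprove here. His proof starts from the nonlinear solutions of \cite{BD} and uses a smooth truncation of $\bv L$. It derives a representation of the gain term on radial functions, and estimates it separately for each type of weight.

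Among later works, Cao \cite{Cao} proved pointwise bounds on the single-species gain term with a constant that is small for large $k$. Duan, Li and Liu \cite{DLL} combined these bounds with Caflisch's decomposition \cite{Caf} in the whole space, again for one species and large $k$. They trace the smallness at large velocities back to \cite{AEP}. Ko, Lee and Son \cite{KLS} treat mixtures with large-amplitude data in Gaussian weights.

We use Caflisch's decomposition in the form given in \cite{DLL}. The proof is shortened by three observations.

\emph{The gain term can be computed at large velocities.} To leading order, a fast particle comes from a collision between a fast particle and a slow one. This is the ``single big jump'' principle for heavy tails \cite{Chi}. The contribution of such collisions is given by the change of variables from the cancellation lemma \cite{ADVW}.

\emph{The right normalization removes the masses.} Give the $i$-th species a tail proportional to $c_im_i^{3/2}(m_i\abs v^2)^{-k/2}$. The comparison of gain and loss then reduces to $(1-q)^s+q^s<1$, where $s=(k-3)/2$ and $q\in(0,1)$ is the fraction of energy transferred. This is the convexity behind Povzner's inequality \cite{Pov}, and it holds precisely when $k>5$. We thus obtain a barrier at large velocities, in the spirit of \cite{GPV}. Exponential weights reduce to the case $k=6$.

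\emph{Integrating in time first absorbs the growth of the kernel.} We place the time integral inside the supremum in $v$, as in the norms of Chemin and Lerner \cite{CL}. In such a norm \eqref{PBE} is solved by contraction.

Positivity and uniqueness then follow from the classical weighted $L^1$ argument of Di Blasio \cite{DB}, in the one-sided form of Lu and Lu--Mouhot \cite{Lu,LM}.

\subsection{Main result and plan of the paper}

Bold symbols are vectors indexed by the species. Products, absolute values and inequalities of vectors are taken componentwise. We write $\jap v=(1+\abs v^2)^{1/2}$ and
$$\norm{\bv f}_{L^\infty_{x,v}(\bv w)}=\sum_{i=1}^N\norm{w_if_i}_{L^\infty(\T^3\times\R^3)} .$$
The assumptions on the kernels are those of \cite{BD,Br}.
\begin{enumerate}
\item[(H1)] $B_{ij}=B_{ji}$ for all $i,j$.
\item[(H2)] $B_{ij}=\Phi_{ij}(\abs{v-v_*})\,b_{ij}(\cos\theta)$ with $\Phi_{ij},b_{ij}\geq0$.
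\item[(H3)] $\Phi_{ij}(r)=C^\Phi_{ij}r^\gamma$ with $C^\Phi_{ij}>0$ and $\gamma\in[0,1]$.
\item[(H4)] $0<b_{ij}(\cos\theta)\leq C_{b1}\abs{\sin\theta}\abs{\cos\theta}$ and $b'_{ij}(\cos\theta)\leq C_{b2}$ for almost every $\theta$, and
$$\min_i\inf_{\sigma_1,\sigma_2\in\Sp}\int_{\Sp}\min\{b_{ii}(\sigma_1\cdot\sigma),b_{ii}(\sigma_2\cdot\sigma)\}\,d\sigma>0 .$$
\end{enumerate}
We absorb $C^\Phi_{ij}$ into $b_{ij}$, and put $l_{ij}=\int_{\Sp}b_{ij}\,d\sigma$.

By a \emph{solution} we mean a function in $L^\infty_{\rm loc}(\R^+;L^\infty_{x,v}(\bv w))$ that satisfies the equation, in integrated form, along almost every line $t\mapsto(x+tv,v)$. The collision terms are locally bounded by \eqref{crude} below, so this agrees with the distributional formulation.

\begin{theorem}\label{main}
Assume (H1)--(H4). Let $w_i=\jap{\sqrt{m_i}\,v}^k$ with $k>5$, or let $w_i=e^{\kappa_1(\sqrt{m_i}\abs v)^{\kappa_2}}$ with $\kappa_1>0$ and $0<\kappa_2<2$. There are $\eta_w,C_w,\lambda_w>0$ with the following property. Suppose that $\bv F_0=\bmu+\bv f_0\geq0$, that $\bv f_0$ satisfies \eqref{cons}, and that $\norm{\bv f_0}_{L^\infty_{x,v}(\bv w)}\leq\eta_w$. Then \eqref{BE} has a global solution $\bv F$ which is non-negative, conserves the individual masses, the total momentum and the total energy, and satisfies
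$$\forall\,t\geq0,\qquad\norm{\bv F(t)-\bmu}_{L^\infty_{x,v}(\bv w)}\leq C_we^{-\lambda_wt}\norm{\bv F_0-\bmu}_{L^\infty_{x,v}(\bv w)} .$$
If $\bv w$ is exponential or $k>5+\gamma$, there is no other solution with datum $\bv F_0$. If $5<k\leq5+\gamma$, there is no other non-negative conservative one. The constants are explicit and depend only on $N$, $\bv w$, the $m_i$, the $c_i$ and the kernels.
\end{theorem}

\begin{remark}\label{rem}
\leavevmode
\begin{enumerate}
\item Theorem \ref{main} contains \cite[Theorem 1.1]{Br}, which covers the same exponential weights and the degrees $k>k_0\geq6$. The integer $k_0$ tends to infinity when one of the masses tends to $0$ or to $\infty$. Moreover, uniqueness is asserted there only among small perturbations.
\item The bound $k_0\geq6$ is stated and used in \cite[Section 3]{Br}, and we regard it as part of that theorem. Some such bound is necessary. For $N=1$, the inequality defining $k_0$ reads $16\pi\norm{b_{11}}_{L^\infty}<(k-1-\gamma)\,l_{11}m_1^2$, and on its own it would admit small degrees for heavy particles. We show in Appendix \ref{app} that the conclusion is false when $\gamma=0$ and $3<k\leq5$.
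\item We quote one result without proof, the linear estimate in Gaussian weights of Theorem \ref{gauss}. It also underlies \cite{Br}, through the nonlinear theory of \cite{BD}. Assumption (H4) is needed only to quote it. The rest of our proof uses just (H1)--(H3) and $0<l_{ij}<\infty$.
\end{enumerate}
\end{remark}

Section \ref{sec:tool} constructs the barrier. Section \ref{sec:decay} proves existence and decay, and Section \ref{sec:uniq} proves positivity and uniqueness. Throughout, $c$ and $C$ are computable positive constants that depend only on the parameters listed in Theorem \ref{main}.

\section{The collision operator at large velocities}\label{sec:tool}

Let $Q^+_{ij}$ be the gain part of $Q_{ij}$, so that
$$\bv Q(\bv f,\bv g)=\bv Q^+(\bv f,\bv g)-\bv f\,\bnu[\bv g],\qquad\nu_i[\bv g](v)=\sum_jl_{ij}\int_{\R^3}\abs{v-v_*}^\gamma g_j(v_*)\,dv_* .$$
The collision frequency $\bnu=\bnu[\bmu]$ satisfies, for some $\nu_0>0$,
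\begin{equation}\label{nu}
\nu_0\jap v^\gamma\leq\nu_i(v)\leq C\jap v^\gamma,\qquad\nu_i(v)=\Big(\sum_jc_jl_{ij}+O(\abs v^{-1})\Big)\abs v^\gamma\quad\text{as }\abs v\to\infty .
\end{equation}
We write $\bv L=\bv K-\bnu$. Then $\abs{\bv K\bv f}\leq\bv K^+\abs{\bv f}$, where
$$\bv K^+\bv f=\bv Q^+(\bv f,\bmu)+\bv Q^+(\bmu,\bv f)+\bmu\,\bnu[\bv f].$$
Conservation of energy gives
\begin{equation}\label{max}
\max\{\jap{v'},\jap{v'_*}\}\geq c\,(\jap v+\jap{v_*}).
\end{equation}
In particular $\jap{v'}\jap{v'_*}\geq c\jap{v_*}$. Since $\abs{v-v_*}\leq\jap v\jap{v_*}$, we obtain for $k>3+\gamma$
\begin{equation}\label{crude}
\abs{\bv f},\abs{\bv g}\leq\jap v^{-k}\quad\Longrightarrow\quad\abs{\bv Q^+(\bv f,\bv g)}+\abs{\bnu[\bv g]}\leq C\jap v^\gamma .
\end{equation}

Now fix $k>5$ and put $s=(k-3)/2>1$. Define
$$q_{ij}=\frac{2m_im_j}{(m_i+m_j)^2}(1-\cos\theta),\qquad\alpha_{ij}=\int_{\Sp}b_{ij}(1-q_{ij})^s\,d\sigma,\qquad\beta_{ij}=\int_{\Sp}b_{ij}\,q_{ij}^s\,d\sigma .$$
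We have $0<q_{ij}<1$ for $0<\theta<\pi$, and therefore
\begin{equation}\label{povzner}
\alpha_{ij}+\beta_{ij}<l_{ij}.
\end{equation}

\begin{lemma}\label{tail}
Let $f,g\geq0$ be bounded functions on $\R^3$, and let $a_f,a_g\geq0$. Suppose that, as $\abs v\to\infty$,
$$f(v)\leq\big(a_f+O(\abs v^{-1})\big)\abs v^{-k-\gamma},\qquad g(v)\leq\big(a_g+O(\abs v^{-1})\big)\abs v^{-k-\gamma}.$$
Then
$$Q^+_{ij}(f,g)(v)\leq\Big(\alpha_{ij}\,a_f\norm g_{L^1}+\Big(\frac{m_j}{m_i}\Big)^s\beta_{ij}\,a_g\norm f_{L^1}+O(\abs v^{-1/3})\Big)\abs v^{-k}.$$
\end{lemma}

\begin{proof}
\textbf{Step 1: A change of variables.} For every $v$ and every measurable $\zeta\geq0$,
\begin{equation}\label{change}
\begin{split}
\int_{\R^3\times\Sp}b_{ij}\,\frac{\zeta(v'_*)}{\abs{v-v_*}^k}\,d\sigma dv_*&=\alpha_{ij}\int_{\R^3}\frac{\zeta(z)}{\abs{v-z}^k}\,dz,\\
\int_{\R^3\times\Sp}b_{ij}\,\frac{\zeta(v')}{\abs{v-v_*}^k}\,d\sigma dv_*&=\Big(\frac{m_j}{m_i}\Big)^s\beta_{ij}\int_{\R^3}\frac{\zeta(z)}{\abs{v-z}^k}\,dz .
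\end{split}
\end{equation}
Indeed, by \eqref{rule}, rotating $u$ and $\sigma$ together preserves $\theta$ and rotates $v'_*-v$ and $v'-v$. We may thus replace $\zeta$ by its averages over the spheres centred at $v$, and assume that $\zeta(z)=\zeta_0(\abs{z-v})$. Again by \eqref{rule},
$$\abs{v'_*-v}^2=(1-q_{ij})\abs u^2,\qquad\abs{v'-v}^2=\frac{m_j}{m_i}\,q_{ij}\abs u^2 .$$
Both identities now follow from $\int\abs u^{-k}\zeta_0(\sqrt p\,\abs u)\,du=p^s\int\abs u^{-k}\zeta_0(\abs u)\,du$, valid for $p>0$.

\medskip
\textbf{Step 2: One slow particle.} Let $\abs v$ be large and put $r=\abs v^{2/3}$. Consider the part of the integral $Q^+_{ij}(f,g)(v)$ where $\abs{v'_*}\leq r$. There $\abs{v'}\geq c\abs v$ by \eqref{max}, so that
$$\abs{v-v_*}=\abs{v'-v'_*}=\big(1+O(\abs v^{-1/3})\big)\abs{v'} .$$
Hence $\abs{v-v_*}^\gamma f(v')\leq(a_f+O(\abs v^{-1/3}))\abs{v-v_*}^{-k}$, uniformly in this region. By \eqref{change} with $\zeta=g\bv 1_{\abs z\leq r}$, the region contributes at most
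$$\big(a_f+O(\abs v^{-1/3})\big)\,\alpha_{ij}\,(\abs v-r)^{-k}\norm g_{L^1}.$$
This is the first term in the lemma. In the same way, the region $\abs{v'}\leq r$ gives the second term.

\medskip
\textbf{Step 3: Two fast particles.} On the remaining region both $\abs{v'}$ and $\abs{v'_*}$ exceed $r$. The larger of the two controls $\abs{v-v_*}=\abs{v'-v'_*}$, so \eqref{max} gives
$$\abs{v-v_*}^\gamma f(v')g(v'_*)\leq Cr^{-k}(\jap v+\jap{v_*})^{-k}.$$
This region contributes at most $Cr^{-k}\abs v^{3-k}\leq C\abs v^{-k-1/3}$, because $k>5$.
\end{proof}

\begin{prop}\label{barrier}
Let $\bv w$ be as in Theorem \ref{main}. There are a positive function $\bv h(v)$ and constants $\rho\in(0,1)$ and $R>0$ such that $\bv W=\bnu\bv h$ satisfies $c\leq w_iW_i\leq C$ and
\begin{align}
\bv K^+\bv h(v)&\leq\rho\,\bv W(v)&&\text{for }\abs v>R,\label{lin}\\
\int_{\R^3\times\Sp}b_{ij}\,W_i(v')W_j(v'_*)\,d\sigma dv_*&\leq CW_i(v)&&\text{for all }v.\label{bil}
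\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: Definition of $\bv h$.} If $\bv w$ is exponential, we take $k=6$. By \eqref{povzner} we can fix $\eps\in(0,1/2)$ and $\rho$ with
\begin{equation}\label{rho}
(1-2\eps)^{-3/2}\max_{i,j}\frac{\alpha_{ij}+\beta_{ij}}{l_{ij}}<\rho<1 .
\end{equation}
If $\bv w$ is polynomial, let $\phi=0$. If it is exponential, let
$$\phi(y)=\chi(A+y)-\chi(A),\qquad\chi(y)=\kappa_1y^{\kappa_2/2}-3\log y .$$
Here $A\geq1$ is so large that $\chi''\leq0$ and $0\leq\chi'\leq\eps$ on $[A,\infty)$, which is possible since $0<\kappa_2<2$. In both cases $\phi$ is concave and non-decreasing on $\R^+$, and $0\leq\phi(y)\leq\eps y$. Put $\phi_i(v)=\phi(m_i\abs v^2)$ and
$$h_i=p_i\,e^{-\phi_i},\qquad p_i(v)=c_im_i^{3/2}\jap{\sqrt{m_i}\,v}^{-k}\jap v^{-\gamma}.$$
Then $c\leq w_iW_i\leq C$. This follows from \eqref{nu} and, in the exponential case, from $0\leq(A+y)^{\kappa_2/2}-y^{\kappa_2/2}\leq A^{\kappa_2/2}$.

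The function $\phi$ is subadditive and non-decreasing, so conservation of energy yields
\begin{equation}\label{sub}
\phi_i(v)\leq\phi_i(v')+\phi_j(v'_*).
\end{equation}

\medskip
\textbf{Step 2: Proof of \eqref{lin}.} Let $\tilde\mu_i=e^{\phi_i}\mu_i$. This function has Gaussian decay, and $\norm{\tilde\mu_i}_{L^1}\leq(1-2\eps)^{-3/2}c_i$. By \eqref{sub} and \eqref{crude},
$$e^{\phi_i}K^+_i\bv h\leq\sum_j\big[Q^+_{ij}(p_i,\tilde\mu_j)+Q^+_{ij}(\tilde\mu_i,p_j)\big]+C\jap v^\gamma\tilde\mu_i .$$
We apply Lemma \ref{tail} with $a_{p_i}=c_im_i^{-s}$ and $a_{\tilde\mu_i}=0$. The masses combine as follows:
$$\alpha_{ij}\,c_im_i^{-s}\,c_j+\Big(\frac{m_j}{m_i}\Big)^s\beta_{ij}\,c_jm_j^{-s}\,c_i=c_j(\alpha_{ij}+\beta_{ij})\,c_im_i^{-s}.$$
Therefore
$$e^{\phi_i}K^+_i\bv h\leq\Big((1-2\eps)^{-3/2}\sum_jc_j(\alpha_{ij}+\beta_{ij})+O(\abs v^{-1/3})\Big)c_im_i^{-s}\abs v^{-k}.$$
On the other hand, \eqref{nu} gives
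$$e^{\phi_i}W_i=\nu_ip_i=\Big(\sum_jc_jl_{ij}+O(\abs v^{-1})\Big)c_im_i^{-s}\abs v^{-k}.$$
By \eqref{rho}, inequality \eqref{lin} holds for a computable $R$.

\medskip
\textbf{Step 3: Proof of \eqref{bil}.} The function $e^{\phi_i}W_i$ is comparable to $\jap v^{-k}$. By \eqref{sub}, it is enough to prove \eqref{bil} with $\jap v^{-k}$ in place of $W_i$ and $W_j$. This follows from Lemma \ref{tail} for large $v$ and from \eqref{crude} for bounded $v$, both applied with $\gamma=0$.
\end{proof}

We end this section with the conservation laws. Let $\mathcal A$ be the set of those $\bv f$ in $L^\infty_{\rm loc}(\R^+;L^\infty_{x,v}(\bv w))$ for which
$$M_{\bv f}(t)=\sum_i\Big\|\int_{\R^3}\jap v^{2+\gamma}\abs{f_i(t,\cdot,v)}\,dv\Big\|_{L^\infty_x}$$
is locally integrable on $\R^+$. The map $(v,v_*,\sigma)\mapsto(v',v'_*,u/\abs u)$ preserves Lebesgue measure, $\abs u$ and $\theta$. Together with (H1), this gives the usual identity
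\begin{equation}\label{inv}
\sum_i\int_0^t\!\!\int_{\T^3\times\R^3}\psi_i\big[Q_i(\bv f,\bv g)+Q_i(\bv g,\bv f)\big]\,dxdvd\tau=0
\end{equation}
for $\bv f,\bv g\in\mathcal A$, $\bpsi\in\mathcal I$ and $t\geq0$. The gain and loss integrals converge absolutely, because
$$\abs{v-v_*}^\gamma\big(\jap v^2+\jap{v'}^2\big)\leq C\big(\jap v^{2+\gamma}+\jap{v_*}^{2+\gamma}\big).$$
In particular, every solution of \eqref{BE} that belongs to $\mathcal A$ is conservative.

\section{Existence and exponential decay}\label{sec:decay}

Let $\bv G=\bv L-v\cdot\nabla_x$, and let $E=L^\infty_{x,v}(\jap v^2\bmu^{-1/2})$, a subspace of $L^2_{x,v}(\bmu^{-1/2})$. In the latter space the kernel of $\bv G$ is $\{\bmu\bpsi:\bpsi\in\mathcal I\}$. Let $\Pi$ be the orthogonal projection onto it. The coefficients of $\Pi\bv f$ are the integrals in \eqref{cons}. Hence $\Pi$ is defined as soon as $\jap v^2\bv f$ is integrable, it is bounded from $L^\infty_{x,v}(\bv w)$ to $E$, and \eqref{cons} means $\Pi\bv f=0$.

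\begin{theorem}[{\cite[Theorem 2.1(ii)]{BD}}]\label{gauss}
Under (H1)--(H4), the operator $\bv G$ generates a strongly continuous semigroup on $L^2_{x,v}(\bmu^{-1/2})$. There are explicit $C_0,\lambda_0>0$ such that
$$\forall\,\bv g\in E,\ \forall\,t\geq0,\qquad\norm{e^{t\bv G}(\mathrm{Id}-\Pi)\bv g}_E\leq C_0e^{-\lambda_0t}\norm{\bv g}_E .$$
\end{theorem}

From now on we use the norm $\norm{\bv f}=\max_i\norm{f_i/W_i}_{L^\infty}$, which is equivalent to that of $L^\infty_{x,v}(\bv w)$. Write $\bar f_i(t,v)=\norm{f_i(t,\cdot,v)}_{L^\infty_x}$. For $\lambda>0$, define Banach spaces $Y_\lambda$ and $X_\lambda$ by the norms
$$\norm{\bv S}_{Y_\lambda}=\Big\|\int_0^\infty e^{\lambda t}\,\bar{\bv S}(t,\cdot)\,dt\Big\|,\qquad\norm{\bv f}_{X_\lambda}=\sup_{t\geq0}e^{\lambda t}\norm{\bv f(t)}+\norm{\bnu\bv f}_{Y_\lambda}.$$
Since $k>5$, the function $\jap v^2\bv W$ is integrable. Thus $\jap v^2\bv S\in L^1_{t,x,v}$ for $\bv S\in Y_\lambda$, and $X_\lambda\subset\mathcal A$. We fix $\lambda$ such that
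\begin{equation}\label{lambda}
0<2\lambda<\min\{\lambda_0,(1-\rho)\nu_0\}.
\end{equation}

\begin{lemma}\label{Q}
There is $C_Q$ such that $\norm{\bv Q(\bv f,\bv g)}_{Y_{2\lambda}}\leq C_Q\norm{\bv f}_{X_\lambda}\norm{\bv g}_{X_\lambda}$.
\end{lemma}

\begin{proof}
Suppose that $\bv f$ and $\bv g$ have norm one. For velocities $y$ and $z$, we have $\abs{y-z}^\gamma\leq C(\nu_i(y)+\nu_j(z))$. In each of the two resulting terms, we use the time integral for the factor that carries the collision frequency and the supremum in time for the other factor. This gives, for almost every $(y,z)$,
$$\abs{y-z}^\gamma\int_0^\infty e^{2\lambda t}\,\bar f_i(t,y)\,\bar g_j(t,z)\,dt\leq CW_i(y)W_j(z).$$
For the gain term, take $(y,z)=(v',v'_*)$ and apply \eqref{bil}. For the loss term, take $(y,z)=(v,v_*)$ and use $W_j\in L^1$.
\end{proof}

\begin{prop}\label{linear}
Let $\bv f_0\in L^\infty_{x,v}(\bv w)$ and $\bv S\in Y_{2\lambda}$, with $\Pi\bv f_0=0$ and $\Pi\bv S(t)=0$ for almost every $t$. Then the problem
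$$\Dt\bv f=\bv L\bv f+\bv S,\qquad\bv f(0)=\bv f_0$$
has a solution $\bv f=\mathcal T(\bv f_0,\bv S)$, linear in the data, such that
$$\norm{\bv f}_{X_\lambda}\leq C_L\big(\norm{\bv f_0}+\norm{\bv S}_{Y_{2\lambda}}\big).$$
\end{prop}

\begin{proof}
We may assume that $\norm{\bv f_0}+\norm{\bv S}_{Y_{2\lambda}}=1$. We construct $\bv f=\bv f_1+\bv f_2$ from
\begin{align}
(\partial_t+v\cdot\nabla_x+\bnu)\bv f_1&=\bv 1_{\abs v>R}\,\bv K\bv f_1+\bv S,&\bv f_1(0)&=\bv f_0,\label{f1}\\
(\partial_t+v\cdot\nabla_x-\bv L)\bv f_2&=\bv 1_{\abs v\leq R}\,\bv K\bv f_1,&\bv f_2(0)&=0.\label{f2}
\end{align}

\textbf{Step 1: The first equation.} Let $\bv u=\mathcal U(\bv u_0,\bv J)$ be the solution of $(\partial_t+v\cdot\nabla_x+\bnu)\bv u=\bv J$ with datum $\bv u_0$. Duhamel's formula gives
$$e^{2\lambda t}\bar u_i(t,v)\leq e^{-(\nu_i-2\lambda)t}\,\bar u_{0,i}(v)+\int_0^te^{-(\nu_i-2\lambda)(t-\tau)}e^{2\lambda\tau}\bar J_i(\tau,v)\,d\tau .$$
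Taking the supremum in $t$, and then the integral in $t$, we obtain
\begin{equation}\label{U}
\sup_{t\geq0}e^{2\lambda t}\norm{\bv u(t)}\leq\norm{\bv u_0}+\norm{\bv J}_{Y_{2\lambda}},\qquad\norm{\bnu\bv u}_{Y_{2\lambda}}\leq\frac{\nu_0}{\nu_0-2\lambda}\big(\norm{\bv u_0}+\norm{\bv J}_{Y_{2\lambda}}\big).
\end{equation}
For any function $\bv u$, the inequality $\norm{\bnu\bv u}_{Y_{2\lambda}}\leq1$ means $\int_0^\infty e^{2\lambda t}\bar{\bv u}\,dt\leq\bv h$. Since $\bv K^+$ is positive and acts only on $v$, \eqref{lin} implies
$$\norm{\bv 1_{\abs v>R}\,\bv K\bv u}_{Y_{2\lambda}}\leq\rho\norm{\bnu\bv u}_{Y_{2\lambda}}.$$
By \eqref{lambda} we have $\rho\nu_0/(\nu_0-2\lambda)<1$. So $\bv u\mapsto\mathcal U(\bv f_0,\bv 1_{\abs v>R}\bv K\bv u+\bv S)$ is a contraction for the norm $\norm{\bnu\bv u}_{Y_{2\lambda}}$. Its fixed point $\bv f_1$ solves \eqref{f1}, and \eqref{U} gives $\norm{\bv f_1}_{X_{2\lambda}}\leq C$.

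\medskip
\textbf{Step 2: The second equation.} Put $\bv g=\bv 1_{\abs v\leq R}\bv K\bv f_1$. By \eqref{crude} and the bounded support in $v$,
$$\norm{\bv g(t)}_E\leq C\norm{\bv f_1(t)}\leq Ce^{-2\lambda t}.$$
Equation \eqref{f2} is solved by $\bv f_2(t)=\int_0^te^{(t-\tau)\bv G}\bv g(\tau)\,d\tau$. The integral is taken in $L^2_{x,v}(\bmu^{-1/2})$. The closed balls of $E$ are closed in that space, so we may take the $E$ norm under the integral sign.

Equation \eqref{f1} can be written $\Dt\bv f_1=\bv L\bv f_1-\bv g+\bv S$. We integrate it against the collision invariants and use \eqref{inv} with $\bv f_1,\bmu\in\mathcal A$. This gives $\Pi\bv f_1(t)=-\int_0^t\Pi\bv g(\tau)\,d\tau$. Since $e^{t\bv G}\Pi=\Pi$, it follows that
$$\bv f_2(t)=\int_0^te^{(t-\tau)\bv G}(\mathrm{Id}-\Pi)\bv g(\tau)\,d\tau-\Pi\bv f_1(t).$$
Theorem \ref{gauss} and $2\lambda<\lambda_0$ now yield $\norm{\bv f_2(t)}_E\leq Ce^{-2\lambda t}$. As $\bmu^{1/2}\leq C\bv h$, we get $\abs{\bv f_2(t)}\leq Ce^{-2\lambda t}\bv h$, and hence $\norm{\bv f_2}_{X_\lambda}\leq C$.
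\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence and decay]
Let $\Pi\bv f_0=0$ and $\norm{\bv f_0}\leq(8C_L^2C_Q)^{-1}$. For $\bv f\in X_\lambda$, \eqref{inv} shows that $\Pi\bv Q(\bv f,\bv f)=0$ at almost every time. By Lemma \ref{Q} and Proposition \ref{linear}, the map
$$\bv f\longmapsto\mathcal T\big(\bv f_0,\bv Q(\bv f,\bv f)\big)$$
sends the ball $\norm{\bv f}_{X_\lambda}\leq2C_L\norm{\bv f_0}$ into itself, with Lipschitz constant at most $4C_L^2C_Q\norm{\bv f_0}\leq1/2$. Its fixed point solves \eqref{PBE} and satisfies
$$\forall\,t\geq0,\qquad\norm{\bv f(t)}\leq2C_Le^{-\lambda t}\norm{\bv f_0}.$$
The solution $\bv F=\bmu+\bv f$ belongs to $\mathcal A$, so it is conservative.
\end{proof}

\section{Positivity and uniqueness}\label{sec:uniq}

\begin{prop}\label{uniq}
Let $\bv F\in\mathcal A$ solve \eqref{BE} with $\bv F_0\geq0$. Then $\bv F\geq0$, and every non-negative conservative solution $\widetilde{\bv F}$ with the same datum equals $\bv F$.
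\end{prop}

\begin{proof}
Put $\mathcal M(\bv f)=\sum_i\int(1+m_i\abs v^2)f_i\,dxdv$. Suppose that $0\leq\bv H\leq\abs{\bv F}$ and $\bv D\geq0$. Then $\bv H\in\mathcal A$, so by \eqref{inv} and $\abs{v-v_*}\leq\jap v\jap{v_*}$,
\begin{equation}\label{two}
\int_0^t\mathcal M\big(\bv Q(\bv H,\bv H)\big)\,d\tau=0,\qquad\mathcal M\big(\bv H\,\bnu[\bv D]\big)\leq CM_{\bv F}\,\mathcal M(\bv D).
\end{equation}
Solutions are locally Lipschitz in time along almost every characteristic. We may therefore differentiate their absolute values and minima along these lines.

\medskip
\textbf{Step 1: Positivity.} Take $\bv H=\abs{\bv F}$ and $\bv D=\abs{\bv F}-\bv F$. Then
$$\Dt\bv H\leq\bv Q^+(\bv H,\bv H)-\bv H\,\bnu[\bv F]=\bv Q(\bv H,\bv H)+\bv H\,\bnu[\bv D].$$
Since $\bv F$ is conservative and $\bv H(0)=\bv F_0$, \eqref{two} gives
$$\mathcal M(\bv D(t))=\mathcal M(\bv H(t))-\mathcal M(\bv F_0)\leq C\int_0^tM_{\bv F}(\tau)\,\mathcal M(\bv D(\tau))\,d\tau .$$
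The function $\mathcal M(\bv D)$ is locally bounded and $M_{\bv F}$ is locally integrable. Gronwall's lemma gives $\bv D=0$.

\medskip
\textbf{Step 2: Uniqueness.} Take $\bv H=\min\{\bv F,\widetilde{\bv F}\}$ and $\bv D=|\bv F-\widetilde{\bv F}|$. Both solutions lie between $\bv H\geq0$ and $\bv H+\bv D$. Whichever of the two attains the minimum, we thus have
$$\Dt\bv H\geq\bv Q^+(\bv H,\bv H)-\bv H\,\bnu[\bv H+\bv D]=\bv Q(\bv H,\bv H)-\bv H\,\bnu[\bv D].$$
Now $\bv D=\bv F+\widetilde{\bv F}-2\bv H$, and both solutions are conservative. Hence \eqref{two} gives
$$\mathcal M(\bv D(t))=2\mathcal M(\bv F_0)-2\mathcal M(\bv H(t))\leq C\int_0^tM_{\bv F}(\tau)\,\mathcal M(\bv D(\tau))\,d\tau ,$$
and again $\bv D=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Proposition \ref{uniq} applies to the solution built in Section \ref{sec:decay}. That solution is therefore non-negative, and it is the only non-negative conservative solution. If $\bv w$ is exponential or $k>5+\gamma$, then $\jap v^{2+\gamma}/w_i$ is integrable, so every solution belongs to $\mathcal A$. Every solution with datum $\bv F_0$ is then conservative and non-negative, and so it coincides with ours.
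\end{proof}

\appendix

\section{The threshold $k>5$ cannot be lowered for Maxwellian potentials}\label{app}

This appendix justifies Remark \ref{rem}(2) and is not used in the proof of Theorem \ref{main}. Take $N=1$, $c_1=1$, $\gamma=0$, any mass $m_1$, and $3<k\leq5$. Suppose that the existence and decay statements of Theorem \ref{main} hold.

Let $\mu_\eps$ be the centred Maxwellian with unit density and temperature $1-\eps$, and let $U_n$ be the uniform probability density on $\{\abs v\leq n\}$. Consider the data
$$F_0^n=(1-\delta_n)\mu_\eps+\delta_nU_n,$$
where $\delta_n\sim5\eps/(m_1n^2)$ is chosen so that $F_0^n$ has the same energy as $\mu$. These data are non-negative and $F_0^n-\mu$ satisfies \eqref{cons}. Since $k\leq5$, for large $n$ we have
$$\norm{F_0^n-\mu}_{L^\infty(w)}\leq C\eps+C\delta_nn^{k-3}\leq C\eps .$$
Fix $\eps>0$ with $C\eps\leq\eta_w$. Since $k>3$, the corresponding solutions satisfy $\norm{F^n(t)-\mu}_{L^\infty_xL^1_v}\leq Ce^{-\lambda_wt}$, uniformly in $n$.

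For $\gamma=0$ the operator $Q$ is a bounded bilinear map on $L^1_v$. As $\mu_\eps$ is a stationary solution, Gronwall's lemma gives $\norm{F^n(t)-\mu_\eps}_{L^1_{x,v}}\leq2\delta_ne^{Ct}$. Letting $n\to\infty$, we find $\norm{\mu_\eps-\mu}_{L^1}\leq Ce^{-\lambda_wt}$ for every $t\geq0$. This forces $\mu_\eps=\mu$, a contradiction.

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AEP} L. Arkeryd, R. Esposito and M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, \emph{Comm. Math. Phys.} 111 (1987), 393--407.

\bibitem{Br} M. Briant, Stability of global equilibrium for the multi-species Boltzmann equation in $L^\infty$ settings, \emph{Discrete Contin. Dyn. Syst.} 36 (2016), 6669--6688.

\bibitem{BD} M. Briant and E. S. Daus, The Boltzmann equation for a multi-species mixture close to global equilibrium, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1367--1443; arXiv:1601.00326.

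\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.

\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial perturbation near Maxwellian, arXiv:2207.10272.

\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, \emph{J. Differential Equations} 121 (1995), 314--328.

\bibitem{Chi} V. P. Chistyakov, A theorem on sums of independent positive random variables and its applications to branching random processes, \emph{Theory Probab. Appl.} 9 (1964), 640--648.

\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, \emph{Comm. Math. Phys.} 38 (1974), 331--340.

\bibitem{DLL} R. Duan, Z. Li and S. Liu, Global mild solution with polynomial tail for the Boltzmann equation in the whole space, arXiv:2212.04676.

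\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 253--282.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017); arXiv:1006.5523.

\bibitem{KLS} G. Ko, M.-S. Lee and S.-J. Son, Global well-posedness for the multi-species Boltzmann equation with large amplitude initial data, arXiv:2605.10138.

\bibitem{Lu} X. Lu, Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 96 (1999), 765--796.

\bibitem{LM} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part I: moment production and stability estimates, \emph{J. Differential Equations} 252 (2012), 3305--3363.

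\bibitem{Pov} A. Ya. Povzner, On the Boltzmann equation in the kinetic theory of gases, \emph{Mat. Sb.} 58 (1962), 65--86.

\end{thebibliography}

\end{document}
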